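\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,hyperref}

\newcommand{\D}{\mathsf{D}}
\newcommand{\Df}[1]{\mathsf{D^f}(#1)}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\V}{{\rm V}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{notation}[subsection]{Notation}
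\newtheorem{fact}[subsection]{Fact}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{subsection}

\begin{document}

\title[Which hypersurface quotients are proxy small?]{Which artinian hypersurface quotients are proxy small?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Briggs, Grifo and Pollitz expected that a local ring is a complete intersection as soon as its artinian hypersurface quotients are proxy small, and they proved this for equipresented rings with infinite residue field. Over an algebraically closed field we prove it for all standard graded algebras, using a canonical finite list of families of test modules. We also prove it for all local rings whose tangent cone has a generically reduced component.

We then turn to the converse of their method. For reduced graded rings with equations of one degree, cohomological support is the only obstruction to the proxy smallness of such a quotient, and the hyperplanes containing the support of the ring all come from free summands of the conormal module. For reduced Koszul algebras they all come from embedded deformations.
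\end{abstract}

\maketitle

\section*{Introduction}

The regularity of a local ring $R$ can be read from one quotient of $R$: by the theorem of Auslander, Buchsbaum and Serre, it amounts to the residue field being a perfect complex. For complete intersections, the role of perfect complexes is played by the \emph{proxy small} complexes of Dwyer, Greenlees and Iyengar \cite{DGI}. These are the complexes from which a perfect complex with the same support can be built in finitely many steps. Pollitz \cite{Pol} proved that $R$ is a complete intersection exactly when all objects of the bounded derived category $\Df{R}$ are proxy small.

Briggs, Grifo and Pollitz \cite{BGP} proposed that the role of the residue field should be played by the quotients of $R$ that are artinian hypersurfaces. They confirmed this for Stanley--Reisner rings and, when the residue field is infinite, for rings of large enough cohomological support, which covers the equipresented case. Their general construction reaches only the relations of lowest order. They also asked for a canonical list of test modules \cite[3.9]{BGP}. Our first theorem reaches relations of every degree.

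\begin{introthm}\label{i:detect} (see Theorems \ref{t:graded} and \ref{t:cone}.)
Let $R$ be a local ring with algebraically closed residue field $k$. Assume one of the following:
\begin{enumerate}
\item[(a)] $R$ is a standard graded $k$-algebra, localized at its irrelevant ideal;
\item[(b)] the tangent cone $\gr R$ is reduced at one of its minimal primes.
\end{enumerate}
Then $R$ is a complete intersection if and only if all its artinian hypersurface quotients are proxy small.
\end{introthm}

In case (a) nothing is assumed about degrees, depth or nilpotents, and the test modules are canonical. For each $d$, take a general line in each irreducible component of the cone cut out by the equations of degree less than $d$, and intersect it with $\Spec R$. Finitely many components give an artinian intersection, and if $R$ is not a complete intersection, one of them gives a module that is not proxy small.

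Both \cite{BGP} and Theorem \ref{i:detect} rest on an obstruction found by Pollitz: if $M$ is proxy small, then its cohomological support $\V_R(M)$ contains $\V_R(R)$. This gives no information when the containment holds. Our second theorem is a converse, and it decides for each individual test module whether it is proxy small. An artinian hypersurface quotient $S$ determines a linear form $\lambda_S$ on the space of minimal relations of $R$, and $\V_R(S)$ is its kernel.

\begin{introthm}\label{i:converse} (see Theorem \ref{t:converse}.)
Let $k$ be algebraically closed, and let $R$ be the localization at the irrelevant ideal of a reduced standard graded $k$-algebra defined by forms of one degree $d\geqslant 2$. Let $\widehat R=Q/I$ be the resulting Cohen presentation. For an artinian hypersurface quotient $S$ of $R$, the following are equivalent:
\begin{enumerate}
\item $S$ is proxy small over $R$;
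\item $\V_R(R)\subseteq \V_R(S)$;
\item $\lambda_S$ lifts to a homomorphism $I/I^2\to\widehat R$.
\end{enumerate}
\end{introthm}

The proof determines the linear span of $\V_R(R)$, and so bears on Avramov's embedded deformation problem \cite{Asym}, which asks whether central elements of degree two in the homotopy Lie algebra come from embedded deformations. An embedded deformation gives a free summand of the conormal module, a free summand gives a central element \cite{Iy}, and a central element gives a hyperplane containing $\V_R(R)$ \cite{Bounds}. L\"ofwall \cite{Lof} passed from central elements back to deformations for Koszul algebras, and the entire chain is reversed for monomial ideals in \cite{Mon}. We pass from hyperplanes back to free summands for the rings in Theorem \ref{i:converse}, and reverse the entire chain for reduced Koszul algebras (Corollary \ref{c:embedded}).

These results stop short of all local rings, and some restriction is necessary: Theorem \ref{i:detect}(a) is false over $\mathbb R$, and false for weighted gradings (Examples \ref{e:real} and \ref{e:weighted}). We do not know how far Theorem \ref{i:converse} extends.

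Sections \ref{s:proxy} and \ref{s:support} contain the background on proxy small objects and cohomological support, along with the lemmas we need. The theorems are proved in Section \ref{s:main}, and Section \ref{s:examples} is devoted to examples.

\section{Proxy small objects}\label{s:proxy}

All rings are commutative and noetherian. Throughout, $R$ is a local ring with a minimal Cohen presentation $\widehat R=Q/I$. Thus $(Q,\m,k)$ is a complete regular local ring, say of dimension $e$, and $I\subseteq\m^2$. We write $K^R$ for the Koszul complex on a minimal generating set of the maximal ideal of $R$.

\begin{definition}
For $M$ in the derived category $\D(R)$, let $\thick_R M$ be the smallest full subcategory that contains $M$ and is closed under shifts, cones and summands. The complex $M$ is \emph{proxy small} if some perfect complex in $\thick_R M$ has the same support in $\Spec R$ as $M$.
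\end{definition}

\begin{fact}\label{f:proxy}
A nonzero module $M$ of finite length is proxy small if and only if $K^R\in\thick_R M$; in particular, $k$ is proxy small. Over a complete intersection, every module of finite length is proxy small. See \cite{DGI} and \cite[1.6, 1.7]{BGP}.
\end{fact}

To prove that a module \emph{is} proxy small we will use Eisenbud's operators \cite{Eis}. Their construction needs only a homomorphism on the defining ideal, and not a regular sequence.

\begin{notation}\label{n:operators}
Let $J$ be an ideal of $Q$ and let $\varphi\colon J\to Q/J$ be $Q$-linear. Given a complex $F$ of finite free $Q/J$-modules, lift the matrices of its differential $\partial_F$ to matrices $\widetilde\partial_F$ over $Q$. The entries of $\widetilde\partial_F^{\,2}$ lie in $J$, and we set
\[
\chi_\varphi=\varphi(\widetilde\partial_F^{\,2})\colon F\longrightarrow \Sigma^2F,
\]
where $\varphi$ is applied entrywise. This is a chain map, because $\widetilde\partial_F$ commutes with its square.

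Now let $J'\supseteq J$ be an ideal, $\psi\colon J'\to Q/J'$ a $Q$-linear map, $G$ a complex of finite free $Q/J'$-modules, and $\alpha\colon F\to G$ a chain map with lift $\widetilde\alpha$. The matrix $\eta=\widetilde\partial_G\widetilde\alpha-\widetilde\alpha\widetilde\partial_F$ has entries in $J'$, and
$\widetilde\partial_G^{\,2}\widetilde\alpha-\widetilde\alpha\widetilde\partial_F^{\,2}=\widetilde\partial_G\eta+\eta\widetilde\partial_F$. Applying $\psi$ gives
\begin{equation}\label{e:natural}
\chi_\psi\,\alpha-\alpha\,\psi(\widetilde\partial_F^{\,2})=\partial_G\,\psi(\eta)+\psi(\eta)\,\partial_F .
\end{equation}
When $J'=J$ and $\psi=\varphi$, this says that up to homotopy $\chi_\varphi$ is independent of the lifts and commutes with chain maps. So for $M$ in $\Df{Q/J}$, the cone of $\chi_\varphi$ on a free resolution of $M$ is well defined up to isomorphism. We denote it by $M/\!\!/\varphi$.
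\end{notation}

Building perfect complexes from cones of such operators is a familiar device; see, for instance, \cite{BILP}. In the next lemma the cone is taken on $k$, and not on the module being tested.

\begin{lemma}\label{l:cone}
Assume $R$ is complete. For every $Q$-linear map $\varphi\colon I\to R$, one has $K^R\in\thick_R(k/\!\!/\varphi)$.
\end{lemma}

\begin{proof}
Let $\mathsf T$ be the class of objects $M$ of $\Df R$ with $M/\!\!/\varphi\in\thick_R(k/\!\!/\varphi)$. It contains $k$ and is closed under shifts. If $\alpha\colon F\to G$ is a chain map of free resolutions, the differential of $\cone\alpha$ has a block triangular lift. The resulting operator is block triangular, and its diagonal blocks are the operators on $G$ and $\Sigma F$. This gives an exact sequence of complexes
\[
0\to G/\!\!/\varphi\to(\cone\alpha)/\!\!/\varphi\to(\Sigma F)/\!\!/\varphi\to 0 .
\]
Hence $\mathsf T$ is closed under cones. It therefore contains every complex with homology of finite length, and in particular $K^R$.

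The complex $K^R$ is bounded, so $\chi_\varphi^n\colon K^R\to\Sigma^{2n}K^R$ is zero for large $n$, and then $\Sigma K^R$ is a summand of $\cone\chi_\varphi^n$. By the octahedral axiom, $\cone\chi_\varphi^n$ lies in $\thick_R(K^R/\!\!/\varphi)$, which is contained in $\thick_R(k/\!\!/\varphi)$.
\end{proof}

\section{Cohomological support and hypersurface quotients}\label{s:support}

We use the notation of \cite[Section 2]{BGP}. The theory goes back to Avramov \cite{VPD} and Avramov--Buchweitz \cite{SV}, and was extended to all local rings in \cite{Jor,AI,Pol2}.

\begin{definition}
Set $\V_R=I/\m I$. The \emph{cohomological support} of a nonzero finitely generated $R$-module $M$ is the closed cone
\[
\V_R(M)=\{0\}\cup\{[f]\in\V_R\smallsetminus\{0\} \mid \pd_{Q/(f)}\widehat M=\infty\}.
\]
The condition is independent of the representative $f$. We write $\V_R(R)^\perp$ for the space of linear forms on $\V_R$ that vanish on $\V_R(R)$.
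\end{definition}

\begin{fact}\label{f:support}
Let $M$ be a nonzero finitely generated $R$-module.
\begin{enumerate}
\item\label{f:obstruction} If $M$ is proxy small, then $\V_R(R)\subseteq\V_R(M)$; see \cite[3.3.2]{Pol}.
\item\label{f:kernel} If $J\supseteq I$ is an $\m$-primary ideal generated by a regular sequence, then $\V_R(Q/J)$ is the kernel of $I/\m I\to J/\m J$; see \cite[2.7]{BGP}.
\item\label{f:dade} Assume $k$ is algebraically closed. Let $f_1,\dots,f_c\in I$ be a regular sequence whose classes form a basis of a subspace meeting $\V_R(M)$ only in $0$. Then $\widehat M$ has finite projective dimension over $Q/(f_1,\dots,f_c)$. This is the description of support varieties over a complete intersection by hypersurfaces; see \cite{VPD} and \cite[2.5]{SV}.
\end{enumerate}
\end{fact}

\begin{notation}\label{n:lambda}
Let $S\neq k$ be an artinian hypersurface quotient of $R$. There are generators $y_1,\dots,y_{e-1},t$ of $\m$ and an integer $a\geqslant2$ such that
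\[
S=Q/J,\qquad J=(y_1,\dots,y_{e-1},t^a)\supseteq I.
\]
Conversely, every such $J$ defines a quotient of $R$, since $Q/J$ has finite length. Write $f\in I$ as $\sum b_iy_i+bt^a$ and set $\lambda_S(f)=b \bmod \m$. In other words, $\lambda_S(f)$ is the coefficient of $t^a$ in the image of $f$ in the discrete valuation ring $Q/(y_1,\dots,y_{e-1})$. Since $f\in\m^2$, all the $b_i$ lie in $\m$, so Fact \ref{f:support}(\ref{f:kernel}) reads
\begin{equation}\label{e:kernel}
\V_R(S)=\ker\lambda_S .
\end{equation}
In particular, $S$ determines the linear form $\lambda_S$ up to a nonzero scalar. We set $\lambda_k=0$, and then \eqref{e:kernel} holds for $S=k$ too.
\end{notation}

The next lemma reduces Theorem \ref{i:detect} to a count of linear forms. For Cohen--Macaulay rings its first assertion follows from the dimension bound of \cite{Bounds}.

\begin{lemma}\label{l:height}
Assume $k$ is algebraically closed and $R$ is not a complete intersection. Then
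\[
\dim_k\V_R(R)^\perp<\hgt I .
\]
Consequently, if the forms $\lambda_S$ attached to a family of artinian hypersurface quotients span a space of dimension at least $\hgt I$, then some member of the family is not proxy small.
\end{lemma}

\begin{proof}
Set $h=\hgt I$ and suppose the inequality fails. Then there is an $h$-dimensional subspace of $\V_R$ meeting $\V_R(R)$ only in $0$; let $w_1,\dots,w_h$ be a basis. We lift it to a regular sequence. Suppose $f_1,\dots,f_{j-1}$ have been chosen, with $j\leqslant h$. The associated primes of $(f_1,\dots,f_{j-1})$ have height $j-1$, so none contains $\m I$. By prime avoidance for cosets \cite[Theorem 124]{Kap}, some representative $f_j$ of $w_j$ lies in none of them.

Set $A=Q/(f_1,\dots,f_h)$. By Fact \ref{f:support}(\ref{f:dade}), $\widehat R$ has finite projective dimension over $A$. By a theorem of Auslander and Buchsbaum \cite[19.8]{Mat}, its annihilator $IA$ is zero or contains a nonzerodivisor. As $IA$ has height zero, it is zero. So $\widehat R=A$ is a complete intersection, a contradiction.

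The last assertion follows from \eqref{e:kernel} and Fact \ref{f:support}(\ref{f:obstruction}).
\end{proof}

We now give a sufficient condition for $S$ to be proxy small. It is valid over any local ring.

\begin{definition}
A linear form $\lambda$ on $\V_R$ \emph{lifts} if it is the reduction modulo $\m$ of a $Q$-linear map $\varphi\colon I\to\widehat R$.
\end{definition}

\begin{remark}\label{r:embedded}
The forms that lift make up a vector space. If $\lambda\ne0$, then $\varphi$ is surjective, and it splits off a free summand of $I/I^2$.

Embedded deformations give examples. Suppose $I=I'+(f)$, where $f$ is a nonzerodivisor on $R'=Q/I'$. Then $I\to fR'/f^2R'\cong\widehat R$ sends $f$ to $1$ and $I'$ to $0$. So every linear form on $\V_R$ that vanishes on the image of $I'$ lifts.
\end{remark}

\begin{lemma}\label{l:lift}
\begin{enumerate}
\item\label{l:lift1} If $\lambda$ lifts, then $\lambda\in\V_R(R)^\perp$.
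\item\label{l:lift2} If $S$ is an artinian hypersurface quotient of $R$ and $\lambda_S$ lifts, then $S$ is proxy small.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $R$ is complete. For (\ref{l:lift2}) this uses Fact \ref{f:proxy}, the exactness of restriction $\D(\widehat R)\to\D(R)$, and the quasi-isomorphism $K^R\to K^{\widehat R}$. Let $\varphi\colon I\to R$ lift the given form.

(\ref{l:lift1}) This also follows from \cite{Iy} and \cite{Bounds}; here is a direct argument. Let $f\in I$ satisfy $\lambda(f)\neq0$. After multiplying $\varphi$ by a unit, $\varphi(f)=1$. Set $A=Q/(f)$, let $\alpha\colon F\to R$ be a free resolution over $A$, and let $\chi$ be the operator on $F$ attached to the map $(f)\to A$ with $f\mapsto1$. The operator $\chi_\varphi$ on the complex $G=R$ is zero, so \eqref{e:natural} shows that $\alpha\chi$ is null-homotopic. Hence $\chi$ acts as zero on $\Ext_A(R,k)$. This module is finitely generated over $k[\chi]$ by \cite{Gul,Eis}, so $\pd_AR$ is finite. That is, $[f]\notin\V_R(R)$.

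(\ref{l:lift2}) We may assume $S\neq k$, and we use Notation \ref{n:lambda}. Since $J/J^2$ is free over $S$, there is a map $\psi\colon J\to S$ with $\psi(y_i)=0$ and $\psi(t^a)=1$. On $I$, both $\psi$ and $\varphi$ reduce to $\lambda_S$ modulo $\m$. Let $\varepsilon\colon G\to k$ be the resolution
\[
\cdots\longrightarrow S\xrightarrow{\ t\ }S\xrightarrow{t^{a-1}}S\xrightarrow{\ t\ }S .
\]
Each component $G_{i+2}\to G_i$ of $\chi_\psi$ with $i\geqslant 0$ is the identity. So $\cone\chi_\psi$ is a perfect $S$-complex, and it lies in $\thick_RS$.

Let $F$ be a minimal $R$-free resolution of $k$ and let $\alpha\colon F\to G$ lift the identity of $k$. Compose \eqref{e:natural} with $\varepsilon$. As $\varepsilon$ vanishes on $\m G$, we obtain
\[
\varepsilon\chi_\psi\alpha-\varepsilon\alpha\chi_\varphi=\varepsilon\,\psi(\eta)\,\partial_F .
\]
Thus $\chi_\psi$ and $\chi_\varphi$ define the same morphism $k\to\Sigma^2k$ in $\D(R)$. It follows that $k/\!\!/\varphi\cong\cone\chi_\psi$ lies in $\thick_RS$. By Lemma \ref{l:cone}, so does $K^R$.
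\end{proof}

\section{Main results}\label{s:main}

In this section $k$ is algebraically closed. We begin with graded rings.

\begin{notation}\label{n:graded}
Let $P=k[x_1,\dots,x_e]$ be standard graded, let $\fa\subseteq P_{\geqslant2}$ be a homogeneous ideal, and let $R$ be the localization of $P/\fa$ at the irrelevant ideal. We take $Q=k[[x_1,\dots,x_e]]$ and $I=\fa Q$, so $\V_R=\fa/P_{\geqslant1}\fa$ is a graded vector space.

Let $X_d\subseteq k^e$ be the common zero set of the forms in $\fa$ of degree less than $d$. Elements of $(P_{\geqslant1}\fa)_d$ vanish on $X_d$. So each $p\in X_d$ defines a linear form
\[
\lambda_{d,p}\colon\V_R\to k,\qquad [f]\mapsto f_d(p),
\]
where $f_d$ is the degree $d$ component of $f\in\fa$. If $\lambda_{d,p}\ne0$, then $p\neq0$ and the surjection $P\to k[t]$ with $x_i\mapsto p_it$ maps $\fa$ onto $(t^d)$. It induces
\[
R\twoheadrightarrow S_p:=k[t]/(t^d),\qquad\text{and}\qquad \lambda_{S_p}=\lambda_{d,p}.
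\]
A \emph{test component} is a pair $(d,Y)$, where $Y$ is an irreducible component of $X_d$ on which $\fa_d$ does not vanish identically. There are finitely many, since $d$ must be the degree of a minimal generator of $\fa$. The quotient $S_p$ is defined for all $p$ in a dense open subset of $Y$.
\end{notation}

\begin{theorem}\label{t:graded}
In the setting of \ref{n:graded}, $R$ is a complete intersection if and only if all its artinian hypersurface quotients are proxy small. More precisely, if $R$ is not a complete intersection, then there are a test component $(d,Y)$ and a dense open subset $U\subseteq Y$ such that $S_p$ is not proxy small for any $p\in U$.
\end{theorem}

\begin{proof}
By Fact \ref{f:proxy} it is enough to prove the second statement. Let $L_d$ be the span of the forms $\lambda_{d,p}$ with $p\in X_d$, and set $c_d=\dim_kL_d$. These forms factor through the degree $d$ part of $\V_R$, so the sum $L=\sum_dL_d$ is direct. Choose $f_{d,1},\dots,f_{d,c_d}\in\fa_d$ dual to a basis of $L_d$.

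We claim that the $f_{d,i}$, taken over all $d$, have the same zero set as $\fa$. Let $p$ be a point at which $\fa$ does not vanish, and let $d$ be the least degree of a form in $\fa$ that is nonzero at $p$. Then $p\in X_d$ and $\lambda_{d,p}$ is a nonzero element of $L_d$. Hence $f_{d,i}(p)=\lambda_{d,p}(f_{d,i})\ne0$ for some $i$, which proves the claim. The Nullstellensatz and Krull's height theorem now give
\[
\dim_kL=\sum_dc_d\geqslant\hgt\fa=\hgt I .
\]

By Lemma \ref{l:height}, $L$ is not contained in $\V_R(R)^\perp$. So there are $f\in\fa$ with $[f]\in\V_R(R)$, an integer $d$, and a component $Y$ of $X_d$ on which $f_d$ does not vanish identically. Then $(d,Y)$ is a test component. For $p$ in $U=\{p\in Y\mid f_d(p)\neq0\}$, the class $[f]$ lies in $\V_R(R)$ but not in $\V_R(S_p)=\ker\lambda_{d,p}$. By Fact \ref{f:support}(\ref{f:obstruction}), $S_p$ is not proxy small.
\end{proof}

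Without a grading there are no lines to use. We replace them with small perturbations of a smooth curve in $\Spec\widehat R$.

\begin{lemma}\label{l:arc}
Suppose $\p\supseteq I$ is a prime of $Q$ such that $Q/\p$ is a discrete valuation ring and $(Q/I)_\p$ is regular. Then the forms $\lambda_S$, for $S$ an artinian hypersurface quotient of $R$, span a space of dimension at least $\hgt I$.
\end{lemma}

\begin{proof}
Set $D=Q/\p$, and choose generators $y_1,\dots,y_{e-1},t$ of $\m$ with $\p=(y_1,\dots,y_{e-1})$. Let $N$ be the image of $I$ in the free $D$-module $\p/\p^2$. As $(Q/I)_\p$ is regular, $I_\p$ is generated by part of a regular system of parameters of $Q_\p$. So $N$ is free of rank $\hgt I_\p\geqslant\hgt I$. There is a surjection $\V_R\to N/tN$, and it suffices to show that each nonzero linear form on $N/tN$ pulls back to some $\lambda_S$.

Lift the given form to a surjection $\mu\colon N\to D$. For some $b\geqslant1$, the map $t^b\mu$ extends to a map $\nu\colon\p/\p^2\to D$. Choose $v_i\in Q$ lifting $\nu(y_i)$, and set
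\[
D'=Q/(y_1-t^{b+1}v_1,\ \dots,\ y_{e-1}-t^{b+1}v_{e-1}).
\]
This is a discrete valuation ring with uniformizer $t$, and $\p D'\subseteq t^{b+1}D'$.

Take $f=\sum a_iy_i$ in $I$, and let $u\in Q$ lift $\mu(f)$. Then $\sum a_iv_i\equiv t^bu$ modulo $\p$. So in $D'$ we have
\[
f=t^{b+1}\sum a_iv_i\equiv t^{2b+1}u \pmod{t^{2b+2}} .
\]
Therefore $S=D'/(t^{2b+1})$ is a quotient of $R$, and $\lambda_S(f)$ is the residue class of $\mu(f)$.
\end{proof}

\begin{theorem}\label{t:cone}
Let $R$ be a local ring with algebraically closed residue field. Assume that $\gr R$ is reduced at one of its minimal primes, or that there is a prime $\p$ as in Lemma \ref{l:arc}. Then $R$ is a complete intersection if and only if all its artinian hypersurface quotients are proxy small.
\end{theorem}

\begin{proof}
If $\p$ exists, combine Fact \ref{f:proxy} with Lemmas \ref{l:height} and \ref{l:arc}. So assume $\gr R$ is reduced at a minimal prime. If that prime is the irrelevant ideal, then $R$ is a field and there is nothing to prove. Otherwise we construct $\p$.

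The $k$-scheme $E=\Proj(\gr R)$ is generically reduced along a component, so it has a regular closed point, whose residue field is $k$. Regard $E$ as the exceptional divisor of the blowup of $\Spec\widehat R$ at its closed point, and let $\mathcal O$ be the local ring of the blowup at the chosen point. Then $\m\mathcal O=t\mathcal O$ for some $t\in\m$ that is a nonzerodivisor on $\mathcal O$, and $\mathcal O/t\mathcal O$ is regular. Hence $\mathcal O$ is regular, with a regular system of parameters $t,z_1,\dots,z_s$.

Set $\mathfrak q=(z_1,\dots,z_s)\mathcal O$, and let $D$ be the completion of the discrete valuation ring $\mathcal O/\mathfrak q$. The map of complete local rings $Q\to D$ is an isomorphism on residue fields and its image contains the uniformizer $t$, so it is surjective. Its kernel $\p$ is the contraction of $\mathfrak q$. Since $t\notin\mathfrak q$ and the blowup is an isomorphism away from $E$, the ring $(Q/I)_\p\cong\mathcal O_{\mathfrak q}$ is regular.
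\end{proof}

\begin{remark}
Finitely generated modules of finite quasi-projective dimension are proxy small \cite[3.11]{GJT}. So the quotients produced above have infinite quasi-projective dimension. For the rings of Theorem \ref{i:detect}, this answers the question in \cite{GJT} on detecting complete intersections by that dimension, using only cyclic modules. Other cases of the question are treated in \cite{BGP,CHY}.
\end{remark}

We turn to the converse of Pollitz's obstruction. The point is that a hypersurface containing the variety belongs to $\V_R(R)$ whenever it is singular at a smooth point of the variety.

\begin{notation}\label{n:reduced}
For the rest of this section we keep Notation \ref{n:graded}, and assume that $\fa$ is radical and generated in one degree $d$. We identify $\V_R$ with $\fa_d$, and write $X\subseteq k^e$ for the zero set of $\fa$.
\end{notation}

\begin{lemma}\label{l:singular}
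If $p$ is a smooth point of $X$ and $f\in\fa_d$ satisfies $df_p=0$, then $f\in\V_R(R)$.
\end{lemma}

\begin{proof}
Suppose $f\notin\V_R(R)$. Then $f\ne0$, and the minimal graded free resolution of $P/\fa$ over $P/(f)$ is finite. Localize at $p$. The residue field has finite projective dimension over the regular ring $(P/\fa)_p$, and this ring has finite projective dimension over $(P/(f))_p$. So the residue field has finite projective dimension over $(P/(f))_p$, which is therefore regular. This means that $df_p\neq0$.
\end{proof}

\begin{theorem}\label{t:converse}
In the setting of \ref{n:reduced}, a linear form on $\V_R$ vanishes on $\V_R(R)$ if and only if it lifts. For an artinian hypersurface quotient $S$ of $R$, the following are equivalent:
\begin{enumerate}
\item $S$ is proxy small;
\item $\V_R(R)\subseteq\V_R(S)$;
\item $\lambda_S$ lifts.
\end{enumerate}
\end{theorem}

\begin{proof}
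Forms that lift vanish on $\V_R(R)$ by Lemma \ref{l:lift}(\ref{l:lift1}). Conversely, let $\lambda\in\V_R(R)^\perp$, and let $f_1,\dots,f_n$ be a basis of $\fa_d$. We claim that, for $a_1,\dots,a_n\in P$,
\begin{equation}\label{e:syzygy}
\sum a_if_i=0\quad\Longrightarrow\quad\sum a_i\lambda(f_i)\in\fa .
\end{equation}
Let $p$ be a smooth point of $X$. Differentiating the relation at $p$, where every $f_i$ vanishes, shows that $f=\sum a_i(p)f_i$ satisfies $df_p=0$. By Lemma \ref{l:singular}, $f\in\V_R(R)$, and so $\sum a_i(p)\lambda(f_i)=\lambda(f)=0$. Smooth points are dense in $X$ and $\fa$ is radical, so \eqref{e:syzygy} follows.

By \eqref{e:syzygy}, the assignment $f_i\mapsto\lambda(f_i)$ defines a $P$-linear map $\fa\to P/\fa$. Its completion is a lift of $\lambda$.

Finally, (1) implies (2) by Fact \ref{f:support}(\ref{f:obstruction}), (2) implies (3) by \eqref{e:kernel} and what we just proved, and (3) implies (1) by Lemma \ref{l:lift}(\ref{l:lift2}).
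\end{proof}

The hypothesis of the next result holds when $P/\fa$ is a reduced Koszul algebra, because then $d=2$ and the syzygies of $\fa$ are generated by linear syzygies and Koszul relations \cite{Mas}.

\begin{corollary}\label{c:embedded}
In the setting of \ref{n:reduced}, assume that the syzygies of $\fa$ are generated by the Koszul relations together with syzygies whose coefficients have degree less than $d$. Let $H\subset\fa_d$ be a hyperplane and let $f\in\fa_d\smallsetminus H$. Then $\V_R(R)\subseteq H$ if and only if $f$ is a nonzerodivisor on $P/(H)$. In particular, every hyperplane containing $\V_R(R)$ defines an embedded deformation of $R$.
\end{corollary}

\begin{proof}
Choose a basis $f_2,\dots,f_n$ of $H$, set $f_1=f$, and let $\lambda$ be the form with kernel $H$ and $\lambda(f)=1$. If $f$ is a nonzerodivisor on $P/(H)$, then $\V_R(R)\subseteq H$ by Remark \ref{r:embedded} and Lemma \ref{l:lift}(\ref{l:lift1}).

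Suppose $\V_R(R)\subseteq H$. By \eqref{e:syzygy}, the first coordinate of every syzygy of $f_1,\dots,f_n$ lies in $\fa$, so it is zero if it has degree less than $d$. The first coordinate of a Koszul relation lies in $(H)$. Hence the first coordinate of every syzygy lies in $(H)$, which says that $(H):f=(H)$.
\end{proof}

It is observed at the end of \cite{BGP} that $\V_R(R)$ seems to have small codimension in most cases. For cones over smooth varieties, Chern classes give a precise bound.

\begin{corollary}\label{c:chern}
In the setting of \ref{n:reduced}, assume that $Z=\Proj(P/\fa)$ is a smooth irreducible variety of codimension $h$, with conormal bundle $\mathcal N^*$. If $c_i(\mathcal N^*(d))\neq0$, then $\codim\V_R(R)\leqslant h-i$. In particular, $\V_R(R)=\V_R$ when the top Chern class is nonzero.
\end{corollary}

\begin{proof}
Set $c=\codim\V_R(R)$, and choose a $c$-dimensional subspace $W\subseteq\fa_d$ meeting $\V_R(R)$ only in $0$. By Lemma \ref{l:singular}, the map $W\otimes\mathcal O_Z\to\mathcal N^*(d)$ is injective on every fiber. Its cokernel is a vector bundle of rank $h-c$ with the same Chern classes as $\mathcal N^*(d)$. So $i\leqslant h-c$.
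\end{proof}

\section{Examples}\label{s:examples}

\begin{example}[Linear syzygies]
In the setting of \ref{n:reduced}, suppose $\fa$ is not principal and has a linear presentation matrix. This is the case, for instance, for Veronese and Segre rings that are not hypersurfaces. Then $\V_R(R)$ spans $\V_R$. Otherwise, in the notation of the proof of Corollary \ref{c:embedded}, every syzygy would have first coordinate zero, which is false for $(f_2,-f_1,0,\dots,0)$. So Theorem \ref{t:converse} says that an artinian hypersurface quotient $Q/J$ is proxy small if and only if $I\subseteq\m J$.
\end{example}

\begin{example}[The hexagon]
Let $k$ be algebraically closed and $\fa=(x_1x_2,x_2x_3,\dots,x_6x_1)$. The points $p=(0,p_2,0,p_4,0,p_6)$ with $p_2p_4p_6\ne0$ are smooth points of $X$. The form $\sum a_ix_ix_{i+1}$, with indices modulo $6$, is singular at $p$ when
\[
a_1p_2+a_6p_6=a_2p_2+a_3p_4=a_4p_4+a_5p_6=0 .
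\]
If all the $a_i$ are nonzero, such a point $p$ exists exactly when $a_1a_3a_5+a_2a_4a_6=0$. By Lemma \ref{l:singular}, $\V_R(R)$ contains this cubic hypersurface. Compare the nonlinear supports of monomial ideals computed by Gintz \cite{Gintz}.
\end{example}

The last two examples show that the hypotheses of Theorem \ref{t:graded} are needed.

\begin{example}[Dependence on the field]\label{e:real}
Set $q=x^2+y^2+z^2$ and $R=k[[x,y,z]]/(q,xyz,x^3)$. This ring appears in \cite[4.3]{BGP} as one to which the main theorem there does not apply. It is not a complete intersection, and $\V_R(R)$ is a plane. Since $q$ is a nonzerodivisor modulo $I'=(xyz,x^3)$, Remark \ref{r:embedded} and Lemma \ref{l:lift}(\ref{l:lift1}) show that this plane is spanned by $xyz$ and $x^3$.

When $k=\mathbb C$, the point $p=(1,i,0)$ lies on the quadric $X_3$, and $\lambda_{3,p}(x^3)=1$. So the quotient $S_p=\mathbb C[t]/(t^3)$ is not proxy small.

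When $k=\mathbb R$, the image of $q$ under any surjection $Q\to\mathbb R[[t]]$ of $\mathbb R$-algebras has order exactly $2$. So every artinian hypersurface quotient $S$ has length at most $2$, and $\lambda_S$ vanishes on $I'$. By Remark \ref{r:embedded} and Lemma \ref{l:lift}(\ref{l:lift2}), all these quotients are proxy small.
\end{example}

\begin{example}[A weighted grading]\label{e:weighted}
Let $Q=\mathbb C[[x,y,z]]$ and $R=Q/(f,x^5y,x^5z)$, where $f=x^2+y^3+z^5$. The associated primes of $I'=(x^5y,x^5z)$ are $(x)$ and $(y,z)$, so $f$ is a nonzerodivisor on $Q/I'$. As $Q/I'$ is not a complete intersection, neither is $R$.

Under a surjection from $Q$ onto a discrete valuation ring, one of $x,y,z$ has order one. If $x$ does, then $f$ has order $2$. If $y$ does and $x$ does not, then $f$ has order $3$. In the remaining case $f$ has order $4$ or $5$. So every artinian hypersurface quotient $S$ of $R$ has length at most $5$, and $\lambda_S$ vanishes on $I'\subseteq\m^6$. As in the previous example, $S$ is proxy small.
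\end{example}

Over any local ring, Lemma \ref{l:lift} and Fact \ref{f:support} give the implications (3)$\Rightarrow$(1)$\Rightarrow$(2) of Theorem \ref{t:converse}. The assumption that $\fa$ is generated in one degree was used to make the lift of $\lambda$ take constant values on the generators.

\begin{question}
Are the three conditions of Theorem \ref{t:converse} equivalent for every reduced standard graded algebra over an algebraically closed field?
\end{question}

\end{document}
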